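\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\DeclareMathOperator{\Sim}{Sim}

\begin{document}

\title[Divisible codes spanned by codewords of small weight]{Classification of $\Delta$-divisible linear codes\\spanned by codewords of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiermaier and Kurz determined the $q$-ary $\Delta$-divisible linear codes spanned by codewords of weight $\Delta$.
For $q\geq 3$, we extend their classification to codes spanned by codewords of any weights below $\tau(q)\Delta$.
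Here $\tau(q)$ is $(q+1)/2$ if $q$ is prime, $q^{1/2}$ if $q$ is a square, and $q^{2/3}$ otherwise.
Every such code is a subdirect sum of $\Delta$-divisible repeated simplex codes, in an essentially unique way.
The value of $\tau(q)$ is best possible whenever $q$ is a prime, a square or a cube.
As an application, we characterize weighted minihypers in a range which is optimal for the same fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $q=p^h$ is a power of a prime $p$, and a \emph{code} is a subspace $C$ of $\F_q^n$.
The \emph{weight} $\wt(c)$ of a codeword counts its non-zero entries.
Following Ward \cite{Ward}, we call $C$ \emph{$\Delta$-divisible} if all its weights are multiples of the positive integer $\Delta$.
The basic examples come from the simplex code $\Sim_q(k)$, whose generator matrix has one non-zero column from each one-dimensional subspace of $\F_q^k$.
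Its $\lambda$-fold repetition $\lambda\cdot\Sim_q(k)$ has the single non-zero weight $\lambda q^{k-1}$.

Kiermaier and Kurz \cite[Th.~1]{KK} classified the $\Delta$-divisible codes spanned by codewords of weight exactly $\Delta$, extending a theorem of Pless and Sloane \cite{PS} on the case $q=2$, $\Delta=4$.
Up to zero positions, these codes are the direct sums of repeated simplex codes of weight $\Delta$, with repeated first order Reed-Muller codes and repeated parity check codes as further summands if $q=2$.
We ask how heavy the spanning codewords may become before a new building block appears.

Once the weight $2\Delta$ is admitted, direct sums no longer suffice, because a generator can link two blocks.
The $\Delta$-fold repetition of a $q$-ary parity check code is an example.
We therefore call a code $C\subseteq C_1\oplus\dots\oplus C_l$ a \emph{subdirect sum} of the non-zero codes $C_i$ if all projections $C\to C_i$ are surjective.
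It is \emph{reduced} if the kernels of these projections are pairwise distinct.
For $q=p^h\geq 3$ put
\[
	\tau(q)=\begin{cases}
		(q+1)/2 & \text{if $h=1$,}\\
		q^{1/2} & \text{if $h$ is even,}\\
		q^{2/3} & \text{if $h\geq 3$ is odd.}
	\end{cases}
\]
Our main result is the following.

\begin{Theorem}
	\label{thm:main}
	Let $q\geq 3$ and let $\Delta$ be a positive integer.
	Let $C$ be a $q$-ary $\Delta$-divisible code spanned by codewords of weight less than $\tau(q)\Delta$.
	Then, after removing its zero positions, $C$ is isomorphic to a reduced subdirect sum of codes
	\[
		\lambda_i\cdot\Sim_q(k_i)\qquad\text{with}\qquad \Delta\mid\lambda_i q^{k_i-1}\qquad(1\leq i\leq l).
	\]
	The pairs $(k_i,\lambda_i)$ and the kernels of the projections are determined by $C$, apart from their numbering.
\end{Theorem}

The second theorem shows that $\tau(q)$ cannot be increased if $q$ is a prime, a square or a cube.

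\begin{Theorem}
	\label{thm:sharp}
	Let $q\geq 3$ and let $\Delta$ be a multiple of $q$.
	Put $\varepsilon=(q+1)/2$ if $q$ is prime, and otherwise $\varepsilon=q/q_0$, where $q_0$ is the order of the largest proper subfield of $\F_q$.
	Then there is a $q$-ary $\Delta$-divisible code of dimension $3$ which is spanned by codewords of weight $\varepsilon\Delta$ and violates the conclusion of Theorem~\ref{thm:main}.
	If $q$ is a prime, a square or a cube, then $\varepsilon=\tau(q)$.
\end{Theorem}

Some comments on the scope of these results are in order.
\begin{enumerate}[(a)]
	\item Theorem~\ref{thm:main} describes all the codes in question.
	Choose pairs $(k_i,\lambda_i)$ such that $m_i=\lambda_iq^{k_i-1}/\Delta$ is an integer, and encode $(x_1,\dots,x_l)\in\F_q^{k_1}\times\dots\times\F_q^{k_l}$ blockwise by the codes $\lambda_i\cdot\Sim_q(k_i)$.
	The result has weight $\Delta\sum_{x_i\neq0}m_i$.
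	So any set of vectors with $\sum_{x_i\neq 0}m_i<\tau(q)$ generates a code satisfying the hypothesis, and the theorem says that there are no others.
	\item A codeword of weight $\Delta$ is supported on a single block.
	If $C$ is spanned by such codewords, the subdirect sum is therefore direct, and we recover the non-binary case of \cite[Th.~1]{KK}.
	For every $q\geq5$ we have $\tau(q)>2$, so Theorem~\ref{thm:main} is strictly stronger.
	\item For $q\in\{3,4\}$, Theorem~\ref{thm:sharp} shows that new building blocks appear at weight $2\Delta$.
	The same happens for $q=2$.
	The extended Golay code is $4$-divisible and spanned by codewords of weight $8$.
	Being self-dual of minimum weight $8$, it is not a subdirect sum of the codes listed in \cite{KK} for $\Delta=4$.
	\item If $h>1$ is coprime to $6$, the best possible constant in Theorem~\ref{thm:main} lies between $q^{2/3}$ and $q/q_0$.
	We have not been able to determine it, see Remark~\ref{rem:open}.
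\end{enumerate}

In geometric terms, Theorem~\ref{thm:main} says that the columns of a generator matrix form a sum of $\Delta$-divisible multiples of subspaces.
Such sums are studied by Kurz \cite{Kurz} under the name \emph{canonical} multisets.
For $q\in\{2,3\}$ and $\Delta$ a power of $q$, he determines the lengths at which all $\Delta$-divisible codes are canonical; see also \cite{KoernerKurz} for very short codes over arbitrary fields.
Theorem~\ref{thm:main} puts no restriction on the length, the dimension or the maximum weight.

The three values of $\tau(q)$ are familiar from the lower bounds for planar blocking sets and multiple blocking sets of Bruen \cite{Bruen70}, Blokhuis \cite{Blokhuis}, Ball \cite{Ball}, and Blokhuis, Storme and Sz\H{o}nyi \cite{BSS}.
For weighted blocking sets see \cite{FSSW}.
Our proof attaches a blocking multiset to each codeword of small weight.
In the plane, we decompose it by adapting the polynomial method of \cite{Blokhuis,Ball,BSS} to arbitrary multiplicities.
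We then pass to higher dimensions without any loss in the bound, and glue the decompositions belonging to different codewords.
The second step also improves a theorem of De Beule, Metsch and Storme \cite{DBMS} for non-square $q$, as explained in Section~\ref{sec:application}.

\section{Preliminaries}
\label{sec:prelim}

From now on $q\geq3$ and $\tau=\tau(q)$.
Note that $\tau\leq q/2$ unless $q$ is prime.
Hence, for an integer $t$,
\begin{equation}
	\label{eq:range}
	t<\tau\quad\Longrightarrow\quad 2t<q\quad\text{and}\quad t\leq q-2.
\end{equation}

Let $V\neq0$ be a finite-dimensional vector space over $\F_q$.
Dimensions are algebraic, so \emph{points}, \emph{lines} and \emph{planes} are the subspaces of dimension $1$, $2$ and $3$.
A subspace of dimension $i$ contains $[i]=(q^i-1)/(q-1)$ points.
For an integer-valued function $N$ on the points of $V$ and a subspace $S$, let $N(S)$ be the sum of $N$ over the points of $S$, and let $\#N=N(V)$.
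If $N\geq0$, we call $N$ a \emph{multiset}, and a point $X$ with $N(X)=0$ is \emph{empty}.
The characteristic function of the set of points of $S$ is $\chi_S$.
A \emph{sum of $t$ subspaces} is a multiset $\chi_{S_1}+\dots+\chi_{S_t}$, where repetitions and the zero subspace are allowed.

For a hyperplane $H$ of $V$ we define
\[
	\delta_N(H)=\#N-qN(H).
\]
This is linear in $N$, and for every subspace $S$ we have
\begin{equation}
	\label{eq:delta_subspace}
	\delta_{\chi_S}(H)=\begin{cases}1&\text{if $S\not\subseteq H$,}\\ 1-q^{\dim S}&\text{if $S\subseteq H$.}\end{cases}
\end{equation}
Let $t\geq0$ be an integer.
A multiset $N$ is \emph{$t$-bounded} if $\delta_N(H)\leq t$ for all hyperplanes $H$.
By \eqref{eq:delta_subspace}, a sum of $t$ subspaces is $t$-bounded.
Given a point $P$, we say that a multiset $N$ is \emph{$t$-bounded off $P$} if
\begin{enumerate}[(i)]
	\item $P$ is empty and every line through $P$ contains a second empty point, and
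	\item $\delta_N(H)\leq t$ for all hyperplanes $H$ not containing $P$.
\end{enumerate}

\begin{Lemma}
	\label{lem:restriction}
	If $N$ is $t$-bounded, then so is its restriction to any non-zero subspace.
	If $N$ is $t$-bounded off $P$, then so is its restriction to any subspace containing $P$, and $N(L)\leq t$ for all lines $L$ through $P$.
\end{Lemma}

\begin{proof}
	Let $W$ be a subspace and $H_0$ the kernel of a non-zero linear form on $W$.
	Extend this form to $V$ uniformly at random, and let $H$ be the kernel of the extension.
	Then $H\cap W=H_0$, and each point outside $W$ lies in $H$ with probability $1/q$.
	So $N(W)-qN(H_0)$ is the mean of $\delta_N(H)$, which gives both statements on restrictions.
	For the last statement, take $W=L$ and let $H_0\neq P$ be an empty point of $L$.
\end{proof}

\begin{Lemma}
	\label{lem:avoid}
	Let $K,U_1,\dots,U_j$ be subspaces of $V$ with $1\leq j\leq q$ and $U_i\not\subseteq K$ for all $i$.
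	Then some hyperplane contains $K$ but none of the $U_i$.
\end{Lemma}

\begin{proof}
	Let $a=\codim K$.
	Of the $q^a-1$ non-zero linear forms vanishing on $K$, at most $j(q^{a-1}-1)<q^a-1$ vanish on some $U_i$.
\end{proof}

We apply these notions with $V=C$, a code of dimension $k\geq1$.
The weight is then a multiset on the points of $C$, as in the projective dual construction \cite{BvE,DS}.
For a hyperplane $H$ of $C$, let $M_H$ be the number of positions $i$ whose \emph{kernel} $\{c\in C\mid c_i=0\}$ equals $H$.
Then $\wt=\sum_HM_H(\chi_C-\chi_H)$, so \eqref{eq:delta_subspace} gives
\begin{equation}
	\label{eq:inversion}
	\delta_{\wt}(H)=q^{k-1}M_H.
\end{equation}

Suppose that $C$ has a representation as in Theorem~\ref{thm:main}.
If $K$ is the kernel of the $i$-th projection, put $m_K=\lambda_iq^{k_i-1}/\Delta$, and put $m_K=0$ for all other proper subspaces $K$ of $C$.
Then the $m_K$ are non-negative integers with
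\begin{equation}
	\label{eq:weight}
	\wt=\Delta\sum_Km_K(\chi_C-\chi_K).
\end{equation}
By \eqref{eq:delta_subspace} and \eqref{eq:inversion}, all hyperplanes $H$ of $C$ then satisfy
\begin{equation}
	\label{eq:columns}
	M_H=\Delta\sum_{K\subseteq H}m_K\,q^{1-\codim K}.
\end{equation}
The next lemma is the converse.

\begin{Lemma}
	\label{lem:blocks}
	Let $m_K$ be non-negative integers, indexed by the proper subspaces of $C$, such that \eqref{eq:columns} holds for all $H$.
	Assume that all $\lambda_K=\Delta m_Kq^{1-\codim K}$ are integers.
	Then, after removing its zero positions, $C$ is isomorphic to a reduced subdirect sum of the codes $\lambda_K\cdot\Sim_q(\codim K)$ with $m_K>0$, and these have the weights $m_K\Delta$.
\end{Lemma}

\begin{proof}
	By \eqref{eq:columns}, the non-zero positions can be distributed to sets $I_K$ such that $I_K$ consists of $\lambda_K$ positions with kernel $H$ for each hyperplane $H\supseteq K$.
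	For $m_K>0$, the projection of $C$ to $I_K$ has kernel $K$.
	Up to scalars, its coordinates run $\lambda_K$ times through the non-zero linear forms on $C/K$.
\end{proof}

Finally, we need a standard fact on polynomials, which goes back to Bruen \cite{Bruen92}.

\begin{Lemma}
	\label{lem:nullstellensatz}
	Let $R\in\F_q[x,y]$ have degree $mq+\kappa$ with $0\leq\kappa<q$, and let $R$ vanish with multiplicity at least $m$ at every point of $\F_q^2$.
	Then
	\[
		R=\sum_{i=0}^mF_i\,(x^q-x)^{m-i}(y^q-y)^i
	\]
	with polynomials $F_i\in\F_q[x,y]$ of degree at most $\kappa$.
\end{Lemma}

\begin{proof}
	Division with remainder gives $R=\sum R_{ij}(x^q-x)^i(y^q-y)^j$, where $R_{ij}$ has degree less than $q$ in each variable and total degree at most $\deg R-(i+j)q$.
	So $R_{ij}=0$ for $i+j>m$.
	At every point of $\F_q^2$, the polynomials $x^q-x$ and $y^q-y$ are local coordinates.
	By induction on $i+j$, each $R_{ij}$ with $i+j<m$ therefore vanishes on $\F_q^2$, and hence is zero.
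\end{proof}

\section{The characterization}
\label{sec:characterization}

We first show that for $t<\tau$, a multiset which is $t$-bounded off a point is a sum of $t$ subspaces.
Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved afterwards.

\subsection{The planar case}

The value of $\tau$ comes from the following lemma.
For $\deg_zG=1$, it concerns the lacunary polynomials $x^qf_1(x)+f_0(x)$ of \cite{Blokhuis,BSS}.
The use of the derivative and of an iterated Frobenius map is taken from there.
We have to allow any degree in $z$, since our multisets need not have a point of multiplicity one.

\begin{Lemma}
	\label{lem:lacunary}
	Let $G\in\Fbar[x,z]$ be irreducible with $\deg_zG\geq1$ and $\deg_xG<\tau$.
	If all roots of $G(x,x^q)$ lie in $\F_q$, then $G$ is a scalar multiple of $z-x$ or of $z-a$ with $a\in\F_q$.
\end{Lemma}

\begin{proof}
	The case $\deg_xG=0$ is clear.
	Assume for a contradiction that $\deg_xG\geq1$ and $G(x,x)\neq0$.
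	Write $G=E(x^s,z)$, where $s$ is a power of $p$ chosen as large as possible.
	Then $E(w,z)$ is irreducible and its partial derivative $E_w$ is non-zero.
	Put
	\[
		d=\deg_wE,\qquad e=\deg_zE,\qquad r=q/s,\qquad g(w)=E(w,w^r).
	\]
	We have $d,e\geq1$ and $sd<\tau$.
	So $2d<r$ by \eqref{eq:range}, and $p\mid r$.
	Hence $g'(w)=E_w(w,w^r)$ and $\deg g=er+d_0$, where $d_0$ is the degree of the coefficient $E_e(w)$ of $z^e$ in $E$.

	Let $\nu$ be the number of distinct roots of $g$.
	As $g(x^s)=G(x,x^q)$, they lie in $\F_q$ and are the $s$-th powers of roots of $G(x,x)$.
	Thus
	\begin{equation}
		\label{eq:nu_upper}
		\nu\leq sd+e.
	\end{equation}

	\emph{Step 1: A lower bound for $\nu$.}
	Let $D(w)$ be the determinant of the $2e\times2e$ Sylvester matrix of $E$ and $E_w$, both regarded as polynomials of formal degree $e$ in $z$.
	It is non-zero because $E$ and $E_w$ are coprime and $E_e\neq0$.
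	It lies in the ideal generated by $E$ and $E_w$, so substituting $z=w^r$ shows that $\gcd(g,g')$ divides $D$.
	Therefore $er+d_0-\nu\leq\deg D$.

	We claim that $\deg D\leq(2e-1)(d-1)+d_0$.
	Apart from zeros, the first column of the matrix contains only $E_e$ and $E_e'$, of degree $d_0$ and at most $d_0-1$.
	If $p\mid d$, the entries have degree at most $d$ in the $e$ rows of $E$ and at most $d-2$ in the $e$ rows of $E_w$.
	Expansion along the first column gives the claim.
	If $p\nmid d$, row operations replace $E$ by $E-wE_w/d$.
	Then all entries have degree at most $d-1$, and those in the first column have degree at most $d_0$, so the claim follows again.
	We conclude that
	\begin{equation}
		\label{eq:nu_lower}
		\nu\geq e(r+2-2d)+d-1.
	\end{equation}
	Together with \eqref{eq:nu_upper}, this gives
	\begin{equation}
		\label{eq:e_bound}
		e(r+1-2d)\leq(s-1)d+1,\qquad\text{and hence}\qquad 0<e(r-2d)\leq(s-1)d.
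	\end{equation}
	So $s\geq2$, which settles the case $h=1$.
	Moreover $r\leq(s+1)d$, and thus $q<(s+1)\tau$.
	If $h$ is even, this contradicts $s+1\leq\tau=\sqrt q$.

	From now on let $h\geq3$ be odd and $\rho=q^{1/3}$, so that $\tau=\rho^2$ and $s+1>\rho$.
	If $s<\rho$, then $q\geq ps^3$, and $q\geq32$ in the case $s=2$.
	This implies $(s+1)^3\leq q$, a contradiction.
	If $s=\rho$, then $d\leq s-1$ and $(s+1)d<s^2=r$, again a contradiction.
	So $\rho<s<\rho^2$.
	It follows that $h\geq5$ and that $\mu=\min(r,s)$ exceeds $\rho$.

	\emph{Step 2: A second upper bound for $\nu$.}
	Let $\tilde E$ arise from $E$ by raising all coefficients to the $r$-th power.
	Put $\alpha=s/\mu$ and $\beta=r/\mu$, and consider the polynomials
	\[
		E(w^\alpha,z)\qquad\text{and}\qquad\tilde E(z,w^\beta),
	\]
	whose degrees in $(w,z)$ are $(\alpha d,e)$ and $(\beta e,d)$.
	Raising one coordinate to a power of $p$ is a homeomorphism of $\Fbar^2$ in the Zariski topology.
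	So each of the two polynomials is a power of an irreducible one.
	If they had a common factor, their pairs of degrees would be proportional.
	Then $sd^2=re^2$, and $q=(sd/e)^2$ would be a square.
	Hence their resultant with respect to $z$ is a non-zero polynomial in $w$, of degree at most $\alpha d^2+\beta e^2$.

	Let $a$ be a root of $g$, and let $b\in\F_q$ satisfy $b^\alpha=a$.
	Since $\alpha r^2=q\beta$, we have $b^\beta=a^{r^2}$.
	Thus $E(b^\alpha,a^r)=g(a)=0$ and $\tilde E(a^r,b^\beta)=g(a)^r=0$, so $b$ is a root of the resultant.
	This proves
	\begin{equation}
		\label{eq:nu_second}
		\mu\nu\leq sd^2+re^2.
	\end{equation}

	\emph{Step 3: Comparing the bounds.}
	Suppose first that
	\begin{equation}
		\label{eq:generic}
		\mu(\rho-2)\geq\rho(\rho+1).
	\end{equation}
	From $sd<\rho^2$ we get $d<r/\rho$.
	Hence $sd^2<r\rho$ and $r-2d>r(\rho-2)/\rho\geq r(\rho+1)/\mu\geq\rho+1$.
	Now \eqref{eq:e_bound} gives $e<\rho$, while \eqref{eq:nu_lower} and \eqref{eq:nu_second} give
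	\[
		er(\rho+1)<\mu\nu<r(\rho+e^2).
	\]
	This means $(e-1)(e-\rho)>0$, which is impossible for $1\leq e<\rho$.

	As $\mu^3\geq2q$, we have $\mu>\frac54\rho$, so \eqref{eq:generic} holds for $\rho\geq14$.
	This leaves $q\in\{2^5,2^7,2^9,2^{11},3^5,3^7\}$.
	Here \eqref{eq:generic} fails only for $(q,\mu)=(2^5,4)$, $(2^7,8)$, $(3^5,9)$ and $(2^{11},16)$.
	For these cases, the table lists the bounds on $d$ and $e$ given by $sd<\rho^2$ and \eqref{eq:e_bound}.
	Its last column is the inequality $e(r+2-2d)+d-1\leq\alpha d^2+\beta e^2$ from \eqref{eq:nu_lower} and \eqref{eq:nu_second}, taken at the largest $d$, where it is weakest.
	\[
		\begin{array}{ccccl}
			s & r & d\leq & e\leq & \text{necessary condition}\\
			\hline
			4 & 8 & 2 & 1 & 6e+1\leq4+2e^2\\
			8 & 4 & 1 & 2 & 4e\leq2+e^2\\
			8 & 16 & 3 & 2 & 12e+2\leq9+2e^2\\
			16 & 8 & 1 & 2 & 8e\leq2+e^2\\
			9 & 27 & 4 & 1 & 21e+3\leq16+3e^2\\
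			27 & 9 & 1 & 3 & 9e\leq3+e^2\\
			16 & 128 & 10 & 1 & 110e+9\leq100+8e^2\\
			128 & 16 & 1 & 8 & 16e\leq8+e^2
		\end{array}
	\]
	In each row, the condition fails for all $e\geq1$ in the stated range.
\end{proof}

\begin{Lemma}
	\label{lem:plane}
	Let $\dim V=3$ and $t<\tau$, and let $N$ be $t$-bounded off $P$.
	Then $N$ is a sum of at most $t$ lines and points, none of which contains $P$.
\end{Lemma}

\begin{proof}
	Identify $V$ with the space of polynomials of degree at most $1$ in $\F_q[x,y]$, in such a way that $P$ consists of the constants.
	Taking zero sets, $N$ becomes a multiset of affine lines in $\F_q^2$ which misses at least one line of every parallel class.
	The lines of $V$ not containing $P$ are the pencils $L_A=\{f\in V\mid f(A)=0\}$ with $A\in\F_q^2$, and $N(L_A)$ counts the members of $N$ through $A$.
	Put
	\[
		m=\min_AN(L_A)\qquad\text{and}\qquad\kappa=\#N-qm\leq t.
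	\]
	If $m=0$, then $N$ consists of at most $t$ points of $V$ and we are done.
	So let $m\geq1$.

	Let $\ell$ be an affine line which does not occur in $N$, and let $\sigma$ be the number of members of $N$ parallel to $\ell$.
	Then $\sum_{A\in\ell}N(L_A)=\#N-\sigma$, that is,
	\begin{equation}
		\label{eq:missing_line}
		\sigma+\sum_{A\in\ell}\bigl(N(L_A)-m\bigr)=\kappa.
	\end{equation}
	In particular, each parallel class has at most $\kappa$ members in $N$, and so $1\leq\kappa\leq t<q$.

	We claim that $N(L_A)\geq m+q$ for some $A$.
	Choose the coordinates such that exactly $m$ members of $N$ pass through the origin and the line $y=0$ is among them.
	Its multiplicity $j$ satisfies $1\leq j\leq\min(m,\kappa)$.
	Let $R$ be the product of the linear polynomials of all members of $N$, with multiplicities, and let $f(x)=(R/y^j)(x,0)$.
	Then $f$ splits over $\F_q$, its degree is at least $\#N-\kappa=mq$, and $a\in\F_q$ is a root of multiplicity $N(L_{(a,0)})-j$.

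	Write $R$ as in Lemma~\ref{lem:nullstellensatz}, and let $F_{i,u}(x)$ be the coefficient of $y^u$ in $F_i$, so that $\deg F_{i,u}\leq\kappa-u$.
	The polynomial $f$ is the coefficient of $y^j$ in $R$.
	As $j<q$, it can be computed modulo $y^q$, which yields
	\[
		f(x)=(x^q-x)^{m-j}\,G(x,x^q)\qquad\text{with}\qquad G(x,z)=\sum_{i=0}^j(-1)^iF_{i,j-i}(x)\,(z-x)^{j-i}.
	\]
	Here $\deg G\leq\kappa<\tau$.
	Since $G(x,x^q)$ has degree at least $jq>\kappa$, some irreducible factor of $G$ over $\Fbar$ involves $z$.
	Since $0$ is a root of $f$ of multiplicity exactly $m-j$, we have $G(0,0)\neq0$, so this factor is not a multiple of $z-x$.
	By Lemma~\ref{lem:lacunary}, $z-a$ divides $G$ for some $a\in\F_q$.
	Then $(x-a)^{m-j+q}$ divides $f$, which proves the claim with $A=(a,0)$.

	By \eqref{eq:missing_line} and $\kappa<q$, all affine lines through $A$ occur in $N$.
	So $N'=N-\chi_{L_A}$ is a multiset, of size $(m-1)q+\kappa-1$.
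	We have $N'(L_{A'})\geq m-1$ for all $A'\in\F_q^2$, where the case $A'=A$ is the claim.
	Thus $N'$ is $(t-1)$-bounded off $P$, and induction on $t$ completes the proof.
\end{proof}

\subsection{Arbitrary dimension}

The next lemma extends the bound on $\delta_N$ to the hyperplanes through $P$.
This will allow us to remove subspaces from $N$ one after the other.

\begin{Lemma}
	\label{lem:extend}
	Let $t<\tau$.
	If $N$ is $t$-bounded off $P$, then $N$ is $t$-bounded.
\end{Lemma}

\begin{proof}
	We use induction on $v=\dim V$.
	For $v\leq2$ we have $\#N\leq t$ by Lemma~\ref{lem:restriction}.
	Let $v\geq3$ and let $H$ be a hyperplane containing $P$.
	Let $e\leq t$ be the minimum of $N(L)$ over the lines $L$ through $P$.
	Fix a line $L_0$ through $P$ with $N(L_0)=e$, and choose it inside $H$ if this is possible.

	Let $\pi$ be one of the $[v-2]$ planes containing $L_0$.
	By Lemmas~\ref{lem:restriction} and~\ref{lem:plane}, the restriction of $N$ to $\pi$ is a sum of some number $e_\pi$ of lines not through $P$ and at most $t-e_\pi$ points.
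	So $N(L)\geq e_\pi$ for all lines $L$ of $\pi$.
	As $t<q$, equality holds for some line through $P$.
	Hence $e_\pi=e$, and
	\begin{equation}
		\label{eq:plane_bound}
		N(\pi)\leq(q+1)e+t-e.
	\end{equation}

	\emph{Case 1: $L_0\not\subseteq H$.}
	Then $N(L)\geq e+1$ for each of the $[v-2]$ lines $L$ of $H$ through $P$, so $N(H)\geq(e+1)[v-2]$.
	By \eqref{eq:plane_bound}, $\#N\leq e+[v-2](qe+t-e)$.
	Therefore $\delta_N(H)\leq e+[v-2](t-e-q)\leq t$.

	\emph{Case 2: $L_0\subseteq H$.}
	Let $Q\neq P$ be an empty point of $L_0$.
	On the points of $V/Q$ define $\bar N(L/Q)=N(L)-e$.
	Every line $L$ through $Q$ lies in a plane containing $L_0$, so $\bar N$ is a multiset.
	The point $\bar P=L_0/Q$ is empty.
	By \eqref{eq:plane_bound}, each line $\pi/Q$ through $\bar P$ satisfies $\bar N(\pi/Q)\leq t-e<q$, and so has a second empty point.
	For all hyperplanes $H'$ containing $Q$ we have
	\[
		\delta_{\bar N}(H'/Q)=\#N-e[v-1]-q\bigl(N(H')-e[v-2]\bigr)=\delta_N(H')-e.
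	\]
	Hence $\bar N$ is $(t-e)$-bounded off $\bar P$.
	By induction it is $(t-e)$-bounded, and $H'=H$ gives $\delta_N(H)\leq t$.
\end{proof}

\begin{Theorem}
	\label{thm:subspaces}
	Let $t<\tau+1$.
	Then every $t$-bounded multiset is a sum of $t$ subspaces.
\end{Theorem}

\begin{proof}
	By \eqref{eq:range} we have $t<q$.
	We use induction on $t$ and may assume that the multiset $N$ is non-zero.
	Let $P$ be a point of the smallest positive multiplicity $e$.
	Restriction to $P$ shows that $e\leq t$, so $0\leq t-e<\tau$.
	Call a subspace \emph{full} if it has no empty point.

	We claim that two distinct full lines through $P$ span a full plane $\pi$.
	For each of the $q+1$ lines $L$ of $\pi$ through $P$, let $a_L$ be the least multiplicity of a point of $L$ other than $P$.
	Put $u=\sum_La_L-e$.
	Both full lines have $a_L\geq e$, so $u\geq1$.
	Let $w$ be the number of lines with $a_L=0$, and suppose that $w\geq1$.
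	By Lemma~\ref{lem:restriction} and \eqref{eq:delta_subspace}, the multiset
	\[
		N|_\pi-e\chi_P-\sum_La_L(\chi_L-\chi_P)
	\]
	in $\pi$ is $(t-e)$-bounded off $P$.
	By Lemma~\ref{lem:plane}, it is a sum of $m$ lines and $b$ points avoiding $P$, with $m+b\leq t-e$.
	Let $L$ be a line with $a_L=0$, and let $b_L$ of the $b$ points lie on $L$.
	Then $N(L)=e+m+b_L$ and $N(\pi)=e+q(u+e)+(q+1)m+b$.
	Since $N|_\pi$ is $t$-bounded,
	\[
		q>t\geq N(\pi)-qN(L)=e+m+b+q(u-b_L).
	\]
	So $b_L\geq u$, and summing over these lines gives $uw\leq b\leq t-e$.
	On the other hand $u+e=\sum_La_L\geq q+1-w$.
	Hence
	\[
		q+1\leq u+w+e\leq uw+1+e\leq t+1.
	\]
	This contradiction shows that $w=0$ and proves the claim.

	By the claim, the union of $P$ and all full lines through $P$ is a full subspace $S$.
	By the choice of $e$, the function $N'=N-e\chi_S$ is a multiset, and $N'(P)=0$.
	Let $L$ be a line through $P$.
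	If $L\not\subseteq S$, then $L$ has an empty point of $N$.
	If $L\subseteq S$, then $N(L)-qe\leq t$ by Lemma~\ref{lem:restriction}, so $N'(L)\leq t-e<q$.
	In both cases $L$ contains a second empty point of $N'$.
	By \eqref{eq:delta_subspace}, $N'$ is therefore $(t-e)$-bounded off $P$.
	It is $(t-e)$-bounded by Lemma~\ref{lem:extend}, and a sum of $t-e$ subspaces by induction.
\end{proof}

\subsection{Divisible codes}

We first describe a divisible code on the support of a single codeword of small weight.
No assumption on a spanning set is needed for this.

\begin{Lemma}
	\label{lem:local}
	Let $C$ be a $\Delta$-divisible code and $c\in C$ a codeword of weight $t\Delta$ with $0<t<\tau$.
	Then there are non-negative integers $m_K$ with sum $t$, indexed by the subspaces $K$ of $C$ with $c\notin K$, such that \eqref{eq:columns} holds for all hyperplanes $H$ with $c\notin H$.
\end{Lemma}

\begin{proof}
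	Let $k=\dim C$, $P=\langle c\rangle$ and $\omega=\wt/\Delta$.
	For a line $L$ of $C$ through $P$, let $a_L$ be the maximum of $\omega$ on the points of $L$ other than $P$.
	By the divisibility of $C$,
	\[
		N=t\chi_P+\sum_La_L(\chi_L-\chi_P)-\omega
	\]
	is a multiset.
	The point $P$ is empty, and each line through $P$ has a second empty point.
	For $c\notin H$, equations \eqref{eq:delta_subspace} and \eqref{eq:inversion} give
	\[
		\delta_N(H)=t-q^{k-1}M_H/\Delta\leq t.
	\]
	So $N$ is $t$-bounded off $P$.
	By Lemma~\ref{lem:extend} and Theorem~\ref{thm:subspaces}, we have $N=\sum_Km_K\chi_K$ with non-negative integers $m_K$ of sum $t$.
	As $P$ is empty, only subspaces with $c\notin K$ occur.
	By \eqref{eq:delta_subspace}, $\delta_N(H)=t-\sum_{K\subseteq H}m_Kq^{\dim K}$.
	Comparing the two expressions for $\delta_N(H)$ yields \eqref{eq:columns}.
\end{proof}

\begin{Lemma}
	\label{lem:unique}
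	Let $c,c'\in C$ be non-zero, possibly equal.
	Let $(m_K)$ and $(m'_K)$ be families of non-negative integers, each with sum at most $q-2$, indexed by the subspaces containing neither $c$ nor $c'$.
	If
	\[
		\sum_{K\subseteq H}m_Kq^{\dim K}=\sum_{K\subseteq H}m'_Kq^{\dim K}
	\]
	for all hyperplanes $H$ containing neither $c$ nor $c'$, then the two families are equal.
\end{Lemma}

\begin{proof}
	After cancelling common terms, we may assume that $m_Km'_K=0$ for all $K$.
	Suppose that a non-zero term remains, and choose one with $\dim K$ minimal, say $m_K>0$.
	Then no subspace $K'$ with $m'_{K'}>0$ is contained in $K$.
	By Lemma~\ref{lem:avoid}, some hyperplane $H\supseteq K$ contains neither $c$ nor $c'$ nor any of these $K'$.
	For this $H$, the left-hand side is positive and the right-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The zero code is the empty sum, so let $C\neq0$.
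	Let $c_1,\dots,c_k$ be a basis of codewords of weight less than $\tau\Delta$.
	For each $j$, Lemma~\ref{lem:local} provides integers $m_K^{(j)}$ for the subspaces $K$ with $c_j\notin K$.
	Their sum is at most $q-2$ by \eqref{eq:range}.
	If a hyperplane $H$ contains neither $c_i$ nor $c_j$, then \eqref{eq:columns} holds for both families, and it involves only subspaces containing neither $c_i$ nor $c_j$.
	By Lemma~\ref{lem:unique}, $m_K^{(i)}=m_K^{(j)}$ whenever both are defined.

	Every proper subspace $K$ of $C$ misses some $c_j$, so we can define $m_K=m_K^{(j)}$ independently of the choice of $j$.
	Every hyperplane $H$ misses some $c_j$, and so do all its subspaces.
	Hence \eqref{eq:columns} holds for all $H$.

	We show by induction on $\dim K$ that $\lambda_K=\Delta m_Kq^{1-\codim K}$ is an integer.
	Choose $j$ with $c_j\notin K$.
	There are at most $q-2$ subspaces $K'$ with $m_{K'}>0$, $c_j\notin K'$ and $K'\not\subseteq K$.
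	By Lemma~\ref{lem:avoid}, some hyperplane $H\supseteq K$ contains neither $c_j$ nor any of them.
	Then \eqref{eq:columns} reads $M_H=\lambda_K+\sum_{K'\subsetneq K}\lambda_{K'}$, so $\lambda_K$ is an integer.
	Now Lemma~\ref{lem:blocks} gives the required subdirect sum.

	Any representation as in the theorem yields non-negative integers $m'_K$ satisfying \eqref{eq:weight} and \eqref{eq:columns}.
	By \eqref{eq:weight}, those with $c_j\notin K$ have the sum $\wt(c_j)/\Delta\leq q-2$.
	Lemma~\ref{lem:unique} with $c=c'=c_j$, applied for every $j$, shows that $m'_K=m_K$ for all $K$.
	So the kernels are the subspaces $K$ with $m_K>0$, and the corresponding pairs are $(\codim K,\lambda_K)$.
\end{proof}

\subsection{Optimality}

The examples are the projective duals of two classical blocking sets.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
	Define $\varphi\colon\F_q\to\F_q$ by $\varphi(x)=x^{(q+1)/2}$ if $q$ is prime, and as the trace onto $\F_{q_0}$ otherwise.
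	In the first case, the secants of the graph of $\varphi$ have the slopes $\pm1$ and $(1+u)/(1-u)$ with $u$ a non-square.
	In the second case, they have the slopes $0$ and $1/u$ with $\varphi(u)=1$.
	So there are $\varepsilon+1$ slopes, and $\varepsilon<q$.
	Let $B$ be the set of points of the projective plane formed by the graph and the points at infinity of its secants.
	Each affine line in one of the other directions meets the graph.
	Thus $B$ has $q+1+\varepsilon$ points and meets every line.
	It contains no line, and it spans $\F_q^3$.

	Encode $\F_q^3$ by linear forms, taking $M_L=\frac{\Delta}{q}\bigl(\#(B\cap L)-1\bigr)$ forms with kernel $L$ for each line $L$.
	A point $X$ is missed by $q^2$ lines, and $q$ of them pass through any other given point.
	Hence
	\[
		\wt(X)=\frac{\Delta}{q}\bigl(q\,\#(B\setminus\{X\})-q^2\bigr)=\begin{cases}\varepsilon\Delta&\text{if $X\in B$,}\\(\varepsilon+1)\Delta&\text{if $X\notin B$.}\end{cases}
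	\]
	So we get a $\Delta$-divisible code of dimension $3$ spanned by codewords of weight $\varepsilon\Delta$.

	Suppose that it satisfies the conclusion of Theorem~\ref{thm:main}.
	Then \eqref{eq:columns} becomes
	\[
		\#(B\cap L)-1=q\,m_L+\sum_{X\subseteq L}m_X+m_0/q,
	\]
	where $X$ runs through the points of $L$.
	Over the $q+1$ lines through a point outside $B$, the left-hand sides add up to $\varepsilon<q$.
	Every line has a point outside $B$, so $m_L=0$ for all lines $L$.
	Likewise, $m_X=0$ for all $X\notin B$, and $m_0=0$.
	With $T=\sum_{X\in B}m_X$, equation \eqref{eq:weight} now reads $\wt(X)=(T-m_X)\Delta$.
	A point outside $B$ gives $T=\varepsilon+1$, and then $m_X=1$ for all $X\in B$.
	So $\varepsilon+1=\#B=q+1+\varepsilon$, a contradiction.

	Finally, $q_0=q^{1/2}$ if $h$ is even, and $q_0=q^{1/3}$ if $h$ is an odd multiple of $3$.
\end{proof}

\begin{Remark}
	\label{rem:open}
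	After Lemma~\ref{lem:plane}, the value of $\tau$ is used only through that lemma and \eqref{eq:range}.
	So for non-prime $q$, a proof of Lemma~\ref{lem:plane} for all $t<q/q_0$ would give Theorem~\ref{thm:main} with the optimal constant $q/q_0$.
	We expect this to hold also when $h$ is coprime to $6$, but have no proof.
	For $m=1$ in the proof of Lemma~\ref{lem:plane}, the question concerns ordinary small blocking sets, the subject of the linearity conjecture; see the recent work of Sziklai \cite{Sziklai}.
	Here, weighted $m$-fold blocking sets have to be controlled for all $m$.
\end{Remark}

\section{An application}
\label{sec:application}

A multiset $N$ is a \emph{weighted $\{f,m\}$-minihyper} if $\#N=f$ and $m$ is the minimum of $N(H)$ over all hyperplanes $H$.
Theorem~\ref{thm:subspaces} determines these multisets for the following parameters.

\begin{Theorem}
	\label{thm:minihyper}
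	Let $q\geq3$ and $k\geq2$, and let $e_1,\dots,e_{k-1}$ be non-negative integers with $\sum_ie_i<\tau(q)+1$.
	Then every weighted $\{\sum_ie_i[i],\sum_ie_i[i-1]\}$-minihyper in $\F_q^k$ is a sum of subspaces, exactly $e_i$ of which have dimension $i$ for $1\leq i\leq k-1$.
	For $k\geq3$, the bound is best possible if $q$ is a prime, a square or a cube.
\end{Theorem}

\begin{proof}
	Let $t=\sum_ie_i<q$.
	As $[i]-q[i-1]=1$, the minihyper is $t$-bounded, and hence a sum of $t$ subspaces by Theorem~\ref{thm:subspaces}.
	If $e'_i$ of them have dimension $i\geq1$, then $\sum_ie'_i[i]=\sum_ie_i[i]$.
	Reduction modulo $q$ gives $\sum_{i\geq1}e'_i=\sum_{i\geq1}e_i$, since both sums are less than $q$.
	Subtracting this, dividing by $q$ and repeating the argument, we get $\sum_{i\geq j}e'_i=\sum_{i\geq j}e_i$ for all $j\geq1$.
	So $e'_i=e_i$ for all $i$.

	The set $B$ from the proof of Theorem~\ref{thm:sharp}, placed in a plane of $\F_q^k$, is a minihyper with $e_1=\varepsilon$ and $e_2=1$ which contains no line.
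\end{proof}

\begin{Corollary}
	Let $q$, $k$ and the $e_i$ be as in Theorem~\ref{thm:minihyper}, and let $d=\theta q^{k-1}-\sum_ie_iq^{i-1}$ with an integer $\theta\geq1$.
	Let $C$ be a $q$-ary code of dimension $k$ and minimum weight $d$ whose length $n$ meets the Griesmer bound $\sum_{j=0}^{k-1}\lceil d/q^j\rceil$.
	Then the columns of a generator matrix of $C$ arise from $\theta$ copies of all points of $\F_q^k$ by removing $e_i$ subspaces of dimension $i$ for each $i$.
\end{Corollary}

\begin{proof}
	We have $n=\theta[k]-\sum_ie_i[i]$, and $C$ has no zero position.
	Let $N_C$ be the multiset of columns.
	The Griesmer bound for the subcode vanishing at a given position shows that all multiplicities are at most $\lceil d/q^{k-1}\rceil=\theta$.
	The maximum of $N_C(H)$ over all hyperplanes is $n-d$.
	So $\theta\chi_{\F_q^k}-N_C$ is a minihyper with the parameters of Theorem~\ref{thm:minihyper}.
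\end{proof}

\begin{Remark}
	For $\sum_ie_i<\sqrt q+1$, Theorem~\ref{thm:minihyper} is due to De Beule, Metsch and Storme \cite{DBMS}, who extended results of Hamada, Helleseth and Maekawa from sets to multisets.
	Thus the gain concerns non-square $q$ only.
	For such $q$, ranges beyond $\sqrt q$ had been obtained for minihypers without multiple points \cite{DBMS2}, and in the case that only one $e_i$ is non-zero \cite{GS}.
\end{Remark}

\end{document}
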